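\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}

\title{Exact Packing Measure for Liouville Quantum Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $0<\gamma<2$, we prove that the area measure of $\gamma$-Liouville quantum gravity is a deterministic multiple of the packing measure of its metric with gauge $r^d(\log\log(1/r))^{1-d}$, where $d$ is the dimension of the metric. We also show that the unit ball of the quantum cone has area at most $\eps$ with probability $\exp(-\Theta(\eps^{-1/(d-1)}))$, and that space-filling SLE parametrized by area has exact modulus of continuity $t^{1/d}(\log(1/t))^{1-1/d}$ in this metric.
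\end{abstract}

\section{Introduction}

Liouville quantum gravity (LQG) is the random geometry obtained by exponentiating a Gaussian free field (GFF) $h$. It is the proved or conjectured scaling limit of many models of random planar maps. Its area measure $\mu=\mu_h$ is constructed in \cite{DS}, and its metric $D=D_h$ in \cite{DDDF,GM}.

The parameter $\gamma\in(0,2)$ is fixed from now on, and $d>2$ denotes the Hausdorff dimension of the metric \cite{GP}. Put $Q=2/\gamma+\gamma/2>2$ and $\xi=\gamma/d$. On a $\gamma$-quantum cone, let $\eta:\R\to\C$ be an independent space-filling SLE$_{16/\gamma^2}$, parametrized by area with $\eta(0)=0$. We call this parametrization \emph{natural time}. As a curve in $(\C,D)$, the process $\eta$ is self-similar of index $1/d$ and has stationary increments; see \eqref{eq:sssi}.

Ang, Falconet and Sun \cite[Theorem~1.1]{AFS} proved that the area of a unit metric ball has finite moments of all real orders, and that balls of radius $r$ have area $r^{d+o(1)}$, locally uniformly. Gwynne and Sung \cite{GS} recovered $\mu$ from $D$ as a Minkowski content, by a limit in probability. They also showed that $\eta$ is locally H\"older continuous of every order below $1/d$ and of no order above $1/d$. These results leave open how thin a metric ball can be, how $\eta$ behaves at the critical exponent, and whether $\mu$ is a packing measure. We answer the three questions for every $\gamma$.

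We write $B(z,s)$ for open Euclidean discs, $\D=B(0,1)$, and $\cB(z,r)$ for open $D$-balls. The symbol $\diam$ refers to $D$. Constants $c,C$, and those implicit in $\lesssim$, depend only on $\gamma$ unless a subscript indicates otherwise. Let $\cP$ be the packing measure of $(\C,D)$, defined in Section~\ref{sec:packing}, with gauge
\[
 \phi(r)=r^d\bigl(\log\log(1/r)\bigr)^{1-d},\qquad 0<r\le 1/16 .
\]

\begin{theorem}\label{thm:packing}
There is a deterministic constant $c_\gamma\in(0,\infty)$ with the following property. Let the field be a whole-plane GFF plus a possibly random continuous function, or the field of a $\gamma$-quantum cone. Then almost surely, for all Borel sets $E\subset\C$,
\[
 \cP(E)=c_\gamma\,\mu(E).
\]
\end{theorem}

\begin{theorem}\label{thm:tail}
On the $\gamma$-quantum cone, for every $0<\eps\le1$,
\[
 \exp\bigl(-C\eps^{-1/(d-1)}\bigr)
 \le\PP\{\mu(\cB(0,1))\le\eps\}
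 \le\PP\{\diam\eta([0,\eps])\ge1\}
 \le C\exp\bigl(-c\eps^{-1/(d-1)}\bigr).
\]
\end{theorem}

\begin{theorem}\label{thm:modulus}
Let $\omega(\delta)=\delta^{1/d}(\log(1/\delta))^{1-1/d}$. On the $\gamma$-quantum cone, almost surely, every nondegenerate compact interval $I\subset\R$ satisfies
\begin{gather}
 0<\limsup_{\delta\downarrow0}\ \sup_{s,t\in I,\ |s-t|\le\delta}
 \frac{D(\eta(s),\eta(t))}{\omega(\delta)}\le C,\label{eq:modulus}\\
 c\le\liminf_{r\downarrow0}\ \inf_{z\in\eta(I)}
 \frac{\mu(\cB(z,r))}{r^d(\log(1/r))^{1-d}}<\infty.\label{eq:volume}
\end{gather}
\end{theorem}

In particular, $\eta$ is not H\"older continuous of order $1/d$ on any nondegenerate interval. We do not compute $c_\gamma$.

For $\gamma=\sqrt{8/3}$, where $d=4$, Le Gall \cite{LG} identified the area as the Hausdorff measure with gauge $r^4\log\log(1/r)$. Our gauge in that case is the one found by Duquesne \cite{Du} for the range of super-Brownian motion. The Euclidean counterpart of \eqref{eq:modulus} for SLE is due to Holden and Yuan \cite{HY}.

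Our starting point is Zhan's proof of the uniform dimension theorem for SLE \cite{Zh}. There, a multipoint estimate controls the occupation measure, and regularity in natural time converts balls into intervals of a deterministic time mesh. The mesh is counted before any time set is chosen, so the conclusion holds for all sets at once. We use a mesh count to control all packings at once: every ball of unusually small area yields a mesh interval that $\eta$ traverses unusually fast. The passage from \eqref{eq:modulus} to the lower bound in \eqref{eq:volume} is also taken from \cite[Section~7]{Zh}.

Estimates that lose an arbitrarily small power suffice for dimensions, but they cannot detect a gauge. The main new input is a $k$-point estimate whose constant grows only exponentially in $k$ (Proposition~\ref{prop:multi}). It can be summed over all configurations of discs in which a curve gains a prescribed amount of distance. The outcome is that a segment of $\eta$ of diameter $Lr$ has area at least of order $Lr^d$, except with probability exponentially small in $L$, up to a power of $r$. A hierarchical treatment of point clusters already appears in \cite{AFS}, where the authors note that their method bounds the $k$th moment of the ball area by $Ck^{ck^2}$. We decouple disjoint regions by controlling the harmonic part of the field, as in \cite{MQ}.

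Section~\ref{sec:prelim} contains the mesh criterion, a tree construction, and the results that we quote. Section~\ref{sec:occupation} proves the occupation estimates. Theorems~\ref{thm:tail} and~\ref{thm:modulus} are deduced in Section~\ref{sec:modulus}, and Theorem~\ref{thm:packing} in Section~\ref{sec:final}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Packing measure and a fixed-mesh criterion}\label{sec:packing}

This subsection is deterministic. Let $D$ be a length metric on $\C$ inducing the usual topology, and let $\mu$ be a Radon measure. Let $\eta:\R\to\C$ be a continuous surjection such that $|\eta(t)|\to\infty$ as $|t|\to\infty$ and $\mu(\eta([s,t]))=t-s$ for $s\le t$.

A \emph{$\delta$-packing} of $E$ is a countable family of disjoint balls $\cB(z_i,r_i)$ with $z_i\in E$ and $r_i\le\delta$. Define
\[
 \cP_0(E)=\lim_{\delta\downarrow0}\ \sup_{\delta\text{-packings of }E}\ \sum_i\phi(r_i),
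 \qquad
 \cP(E)=\inf\Bigl\{\sum_j\cP_0(E_j):E\subset\bigcup_{j\ge1}E_j\Bigr\}.
\]
As in the Euclidean setting \cite{TT}, $\cP_0$ is monotone and finitely subadditive, $\cP_0(E)=\cP_0(\overline E)$, and $\cP$ is a Borel measure. The gauge is increasing, and $\phi(ar)/\phi(r)\to a^d$ as $r\downarrow0$.

If $z=\eta(t)$ and $\mu(\cB(z,r))<\infty$, then the first time $u>t$ with $D(z,\eta(u))=r$ satisfies
\begin{equation}\label{eq:exit}
 \eta([t,u))\subset\cB(z,r),\qquad u-t\le\mu(\cB(z,r)).
\end{equation}
Let $N_T(\tau,r)$ be the number of integers $j$ with $|j|\le T/\tau+1$ and $\diam\eta([j\tau,(j+2)\tau])\ge r$.

\begin{lemma}\label{lem:mesh}
A family of disjoint balls with centers in $\eta([-T,T])$, radii at least $r$, and areas at most $\tau$ has at most $4\sum_{m\ge0}N_T(2^{-m}\tau,r)$ members.
\end{lemma}

\begin{proof}
By \eqref{eq:exit}, the balls give disjoint intervals $[t,u)$ with $|t|\le T$, $0<u-t\le\tau$, and $D(\eta(t),\eta(u))\ge r$. If $2^{-m-1}\tau<u-t\le2^{-m}\tau$, then $[t,u]$ lies in one of the intervals counted by $N_T(2^{-m}\tau,r)$. Each counted interval contains at most four disjoint intervals of such length.
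\end{proof}

The equality of measure and premeasure below is proved by a recentering argument; compare \cite{FHW}.

\begin{proposition}\label{prop:criterion}
Suppose that, for some $c_0>0$ and all $T\in\N$,
\begin{equation}\label{eq:meshsum}
 \sum_{n\ge4}\phi(2^{-n})\sum_{m\ge0}N_T\bigl(2^{-m}c_0\phi(2^{-n}),2^{-n-1}\bigr)<\infty,
\end{equation}
and that
\begin{equation}\label{eq:density}
 \liminf_{r\downarrow0}\mu(\cB(z,r))/\phi(r)<\infty\qquad\text{for $\mu$-a.e.\ }z.
\end{equation}
Then $\cP=\cP_0$ on compact sets, and $\cP=g\mu$ with $0<g\le1/c_0$ almost everywhere.
\end{proposition}

\begin{proof}
Let $F$ be compact, and let $F^\delta$ be its $\delta$-neighborhood for $D$. Group the balls of a $\delta$-packing of $F$ by dyadic radius. By Lemma~\ref{lem:mesh} and \eqref{eq:meshsum}, those with $\mu(\cB(z_i,r_i))<c_0\phi(r_i)$ contribute $o(1)$ to $\sum\phi(r_i)$ as $\delta\downarrow0$, uniformly over packings. Therefore
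\begin{equation}\label{eq:packbound}
 \sum_i\phi(r_i)\le c_0^{-1}\mu\Bigl(\bigcup_i\cB(z_i,r_i)\Bigr)+o(1).
\end{equation}
The union lies in $F^\delta$, so $\cP_0(F)\le\mu(F)/c_0$.

Let $E\subset F$ be compact and nonempty, and let $0<a<1$. If $D(z_i,E)<ar_i$, then $\cB(z_i,r_i)$ contains a ball of radius $(1-a)r_i$ centered in $E$. For the other indices, the balls $\cB(z_i,ar_i)$ form a packing of $F$ contained in $F^\delta\setminus E$, and we apply \eqref{eq:packbound} to them. This gives
\[
 \cP_0(F)\le(1-a)^{-d}\cP_0(E)+a^{-d}c_0^{-1}\mu(F\setminus E).
\]
Shrinking $F$ and then letting $a\downarrow0$, we see that $\cP_0(E)$ is the infimum of $\cP_0(F)$ over compact neighborhoods $F$ of $E$.

Now suppose that $E\subset\bigcup_jE_j$, and fix $\eps>0$. We may take each $E_j$ to be a compact subset of $E$. Choose compact neighborhoods $F_j$ of $E_j$ with $\cP_0(F_j)\le\cP_0(E_j)+2^{-j}\eps$. Finitely many $F_j$ cover $E$, so $\cP_0(E)\le\sum_j\cP_0(E_j)+\eps$. Hence $\cP_0(E)=\cP(E)$. Thus $\cP$ is a Radon measure and $\cP\le\mu/c_0$.

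Finally, let $E$ be any set on which the liminf in \eqref{eq:density} is less than $m$. Every $z\in E$ has a radius $r_z\le\delta$ with $\mu(\cB(z,5r_z))\le m\phi(5r_z)$. By the $5r$-covering lemma, the outer $\mu$-measure of $E$ is at most $5^dm\cP_0(E)$. Applying this to the pieces of a countable cover, we may replace $\cP_0$ by $\cP$. Hence $\mu\ll\cP$, and $g>0$ almost everywhere.
\end{proof}

\subsection{Configurations and their trees}

A \emph{site} is a pair $u=(x,\ell)$ with level $\ell\ge1$ and center $x\in8^{-\ell-2}\Z^2\cap B(0,1/3)$. Its disc is $S_u=B(x,8^{-\ell-2})$, and $aS_u$ denotes the concentric disc that is $a$ times larger. A \emph{configuration} $\cC$ is a nonempty finite set of sites whose discs $B(x,10\cdot8^{-\ell})$ are disjoint. Let $k=k(\cC)$ be the number of sites, and let $P$ be the set of their centers.

Using a fixed rule, choose sets $P_0\subset P_1\subset\cdots$ such that $P_n$ is a maximal subset of $P$ with mutual distances at least $8^{-n}$. Then $P_0$ is a singleton, and $P_n=P$ for large $n$. Form a tree whose vertices are the pairs $(z,n)$ with $z\in P_n$. The parent of $(z,n+1)$ is $(z',n)$, where $z'$ is a nearest point of $P_n$; thus $|z-z'|<8^{-n}$. We say that $x\in P$ \emph{descends} from a vertex $v$ if $(x,j)$ does for all large $j$. For $v=(z,n)$ and $x\in P$,
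\begin{equation}\label{eq:descend}
 |x-z|<\tfrac13 8^{-n}\ \Longrightarrow\ x\text{ descends from }v\ \Longrightarrow\ |x-z|<\tfrac87 8^{-n}.
\end{equation}
The second implication follows by summing a geometric series. For the first, the ancestor of $x$ at level $n+1$ is within $(\frac13+\frac17)8^{-n}<\frac12 8^{-n}$ of $z$, so its parent is $v$.

A vertex is \emph{branching} if it has at least two children. It is \emph{regular} if neither it nor a child of it is branching. A \emph{gate} is a regular vertex with a branching parent. Put $\rho_n=8^{-n}/4$, and for regular $v=(z,n)$ let
\[
 A_v=\{w:\rho_{n+1}<|w-z|<\rho_n\}.
\]
Applying \eqref{eq:descend} at levels $n$ and $n+2$, we get
\begin{equation}\label{eq:gap}
 P\cap B(z,8^{-n}/3)\subset B(z,8^{-n}/56)\qquad\text{if $(z,n)$ is regular.}
\end{equation}

If $(x,\ell)\in\cC$, then \eqref{eq:descend} and the separation of the sites show that $x\in P_{\ell-1}$ and that no other point descends from $(x,\ell-1)$. So every site is a vertex, and its parent is regular. Let $\cT$ be the finite tree consisting of the sites and their ancestors, with root $o$, and let $N=N(\cC)$ be its number of vertices. Its leaves are the sites. All gates are nonleaf vertices of $\cT$.

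\begin{lemma}\label{lem:tree}
\begin{enumerate}
\item[(i)] The annuli $A_v$, for regular nonleaf $v\in\cT$, and the discs $16S_u$, for $u\in\cC$, are pairwise disjoint.
\item[(ii)] There are at most $2k$ irregular vertices and at most $2k$ gates.
\item[(iii)] For every $\zeta>0$ and $k\ge1$, we have $\sum_{\cC:\,k(\cC)=k}8^{-(2+\zeta)N(\cC)}\le C_\zeta^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Consider distinct regular vertices $v=(z,n)$ and $v'=(z',n')$ of the infinite tree, with $n\le n'$. Their annuli are clearly disjoint if $z=z'$ or $n=n'$. Assume otherwise. If $z'$ does not descend from $v$, then $|z-z'|\ge8^{-n}/3>\rho_n+\rho_{n'}$. If it does, then $z'\notin P_{n+2}$ by regularity. So $n'\ge n+3$, and $|z-z'|+\rho_{n'}<\rho_{n+1}$ by \eqref{eq:gap}. In both cases $A_v\cap A_{v'}=\varnothing$. For a site $u=(x,\ell)$, the annuli $A_{(x,n)}$ with $n\ge\ell$ have dense union in $16S_u=B(x,\rho_\ell)$. This proves (i).

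(ii) There are at most $k-1$ branching vertices, and they have at most $2(k-1)$ children in total.

(iii) Order the children of each vertex of $\cT$, putting the child with the same center first. Following first children splits this plane tree into $k$ paths, one for each site. Suppose that a path runs from level $b$ to level $\ell$. Its center lies in $8^{-\ell-2}\Z^2$, within $8^{1-b}$ of the center of the path from which it branches, or of $0$ if $b=0$. There are at most $C8^{2(\ell-b)}$ choices. Hence at most $C^k8^{2N}$ configurations give the same plane tree.

A plane tree with $k$ leaves is obtained from a plane tree with fewer than $2k$ vertices by inserting a chain above each vertex. There are at most $4^{2k}$ choices for the smaller tree. So the sum of $8^{-\zeta N}$ over plane trees with $k$ leaves is at most $4^{2k}(1-8^{-\zeta})^{-2k}$.
\end{proof}

\subsection{LQG and natural time}

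From here on, $h$ is a whole-plane GFF with circle averages $h_\rho(z)$, normalized by $h_1(0)=0$. The field $h(z+\rho\,\cdot)-h_\rho(z)$ has the law of $h$. The radial process $s\mapsto h_{\rho e^{-s}}(z)-h_\rho(z)$ is a standard Brownian motion, independent of the lateral part $h-h_{|\cdot-z|}(z)$. We use the following known results.

\begin{enumerate}
\item[(F1)] The metric $D_h$ is a length metric inducing the Euclidean topology. The measure $\mu_h$ charges every nonempty open set and has finite mean on bounded sets. For open $V$, the measure on $V$ and the internal metric $D_h(\cdot,\cdot\,;V)$ are determined by $h|_V$. Adding a continuous function $f$ multiplies area by $e^{\gamma f}$ and length by $e^{\xi f}$. This rule also defines both objects for fields that differ from $h$ by a continuous function on a subdomain. Both are covariant under $h\mapsto h(z+\rho\,\cdot)+Q\log\rho$. See \cite{DS,GM}.

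\item[(F2)] If $F$ is a compact connected subset of an open set $V$, then $\sup_{z,w\in F}D_h(z,w;V)$ has finite moments of all positive orders below $4d/\gamma^2$. The distance between two disjoint circles has finite moments of all real orders. See \cite[Theorems~1.8 and~1.9]{DFGPS}.

\item[(F3)] In the circle average embedding, the field of the $\gamma$-quantum cone restricted to $\D$ has the law of $h-\gamma\log|\cdot|$. On the cone, $(D,\mu,\eta)$ satisfies the standing assumptions of Section~\ref{sec:packing}, and $\eta$ pushes Lebesgue measure forward to $\mu$. For each $b>0$ and $t\in\R$, there is a random complex affine map $\psi$ with $\psi(0)=\eta(t)$ such that
\begin{equation}\label{eq:sssi}
 \bigl(b^{-1/d}D(\psi\,\cdot,\psi\,\cdot),\ b^{-1}\mu(\psi(\cdot)),\ \psi^{-1}\circ\eta(t+b\,\cdot)\bigr)
 \overset{\mathrm{law}}{=}(D,\mu,\eta).
\end{equation}
See \cite[Theorem~1.9 and Proposition~4.13]{DMS} and, for the metric, \cite[Section~2]{GS}.

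\item[(F4)] Every nondegenerate segment of $\eta$ has nonempty interior. Modulo parametrization, $\eta$ is a function of a whole-plane GFF $\widehat h$, defined modulo a constant $2\pi\chi>0$ and independent of the LQG field. The construction commutes with translations and dilations, and these preserve the law of $\widehat h$; see \cite{MS,DMS}. The excursions of $\eta$ in an open set are determined by the restriction of $\widehat h$ to any Euclidean neighborhood of its closure \cite[Lemma~2.4]{GMS}.
\end{enumerate}

\section{Occupation estimates}\label{sec:occupation}

In Sections~\ref{sec:multi} and~\ref{sec:segments}, $D$ and $\mu$ belong to the whole-plane GFF $h$, and $\eta$ is an independent unparametrized curve as in (F4). Set $p=Q/\xi$. Since $Q<4/\gamma$, we have $p<4d/\gamma^2$.

\subsection{A multipoint estimate}\label{sec:multi}

We use two model domains: the disc $\D$ with core $\{|w|\le1/2\}$, and the annulus $\{1/8<|w|<1\}$ with core $\{1/5\le|w|\le3/4\}$. A \emph{zone} is the image of one of them under a map $w\mapsto z+\rho w$. The sets in Lemma~\ref{lem:tree}(i) are zones contained in $\D$.

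Let $Z_1,\dots,Z_n\subset\D$ be disjoint zones, with centers $z_i$ and outer radii $s_i$. Let $\mathcal F$ be the $\sigma$-field generated by $h$ outside their union. By the Markov property, $h=h^i+\mathfrak h_i$ in $Z_i$. Here the $h^i$ are zero-boundary GFFs, independent of each other and of $\mathcal F$. The harmonic functions $\mathfrak h_i$ and the averages $h_{s_i}(z_i)$ are $\mathcal F$-measurable. Let $O_i$ be the supremum of $|\mathfrak h_i-h_{s_i}(z_i)|$ over the core of $Z_i$.

\begin{lemma}\label{lem:osc}
For every $\lambda>0$, we have $\EE\exp(\lambda\sum_iO_i)\le C_\lambda^n$.
\end{lemma}

\begin{proof}
The law of $O_i$ depends only on the model domain, so $\EE\sum_iO_i\lesssim n$. The sum is the supremum of the centered Gaussian variables $\sum_i\pm(\mathfrak h_i(w_i)-h_{s_i}(z_i))$, over all signs and all points $w_i$ of the cores.

Evaluate such a linear functional on a smooth function $f$ in place of $h$. The Poincar\'e inequality, interior estimates for harmonic functions, and the Dirichlet principle bound the result by
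\[
 C\sum_i\|\nabla f\|_{L^2(Z_i)}\le C\sqrt n\,\|\nabla f\|_{L^2(\C)}.
\]
So each variable has variance at most $Cn$, and the Borell--TIS inequality gives the claim.
\end{proof}

Fix a configuration $\cC$. For a vertex $v=(z,n)$, let $X_v=h_{\rho_n}(z)+Q\log\rho_n$. Distances at this location and scale are typically of order $e^{\xi X_v}$.

We define weights $a(v)\in(0,Q]$ on $\cT$, starting with $a(o)=Q$. The child of a regular vertex receives weight $Q$. The children of an irregular vertex share its weight equally. The parent of a regular vertex is either regular or branching. Hence every regular vertex other than a gate has weight $Q$, and this includes the leaves. For a gate $v$, put $\theta_v=Q-a(v)\in[0,Q]$. Writing $v^-$ for the parent of $v$ and comparing coefficients, we obtain
\begin{equation}\label{eq:flow}
 \Lambda:=Q\sum_{u\in\cC}X_u-\sum_{v\text{ gate}}\theta_vX_v
 =QX_o+\sum_{v\in\cT\setminus\{o\}}a(v)(X_v-X_{v^-}).
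\end{equation}
This identity holds for arbitrary values of the $X_v$. Setting them all equal to $1$ gives
\begin{equation}\label{eq:homog}
 kQ-\sum_{v\text{ gate}}\theta_v=Q.
\end{equation}
Since $Q>2$, we can fix $q>1$ and $\zeta>0$ such that $Q^2(1-q^2/2)=2+2\zeta$.

\begin{lemma}\label{lem:gauss}
We have $\|e^\Lambda\|_{L^q}\le C^k8^{-(2+2\zeta)N}$.
\end{lemma}

\begin{proof}
Let $m$ be the number of regular nonleaf vertices of $\cT$. Then $m\ge N-3k$ by Lemma~\ref{lem:tree}(ii). By \eqref{eq:flow}, $\EE\Lambda\le-Q^2m\log8$.

We split the right side of \eqref{eq:flow} into three parts. The root term has bounded variance. The terms with $v^-$ regular are $Q$ times radial increments across disjoint annuli. They are independent, and their sum has variance $Q^2m\log8$.

It remains to treat the terms with $v^-$ irregular. Suppose that $v^-=(z,n)$. For smooth $f$, the trace and Poincar\'e inequalities show that the averages of $f$ over the circles of $v$ and $v^-$ differ by at most $C8^n\int_{B(z,2\cdot8^{-n})}|\nabla f|$. The weights of the children of $v^-$ sum to at most $Q$. So the standard deviation of the third part is at most $C\|W\|_{L^2(\C)}$, where
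\[
 W=\sum_{(z,n)\text{ irregular}}8^n\,\ind_{B(z,2\cdot8^{-n})}.
\]
The points of $P_{n'}$ are $8^{-n'}$-separated. Hence a disc of level $n$ in this sum meets boundedly many discs of each level $n'\le n$, and
\[
 \|W\|_{L^2}^2\lesssim\sum_{(z,n)\text{ irregular}}\ \sum_{n'\le n}8^{n'-n}\lesssim k.
\]

The standard deviation of $\Lambda$ is therefore at most $Q\sqrt{m\log8}+C\sqrt k$. This implies $\operatorname{Var}\Lambda\le qQ^2m\log8+Ck$. Consequently,
\[
 \log\|e^\Lambda\|_{L^q}=\EE\Lambda+\frac q2\operatorname{Var}\Lambda\le-(2+2\zeta)m\log8+Ck.\qedhere
\]
\end{proof}

For a site $u=(x,\ell)$, let $\Delta_u=\sup_{z,w\in\overline{S_u}}D(z,w;2S_u)$. Given $\sigma\in(0,1/64)$ and $\eps>0$, call $u$ \emph{good} if both of the following hold, and \emph{bad} otherwise.
\begin{enumerate}
\item[(a)] Every segment of $\eta$ that joins $\overline{S_u}$ to $\partial(2S_u)$ inside $\overline{2S_u}$ contains a Euclidean disc of radius $\sigma8^{-\ell}$.
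\item[(b)] Every Euclidean disc of radius $\sigma8^{-\ell}$ in $2S_u$ has $\mu$-area at least $\eps\Delta_u^d$.
\end{enumerate}
Let $b_1$ and $b_2$ be the numbers of sites of $\cC$ at which (a) and (b), respectively, fail. Let $b=b(\cC)$ be the number of bad sites.

\begin{lemma}\label{lem:fill}
For every $M\ge1$ there is $\sigma$ such that $\EE M^{b_1}\le C^k$ for all configurations. The constant $C$ does not depend on $M$.
\end{lemma}

\begin{proof}
Let $H_\sigma$ be the event that (a) fails at $u$. Fix a parametrization of $\eta$ in which no nondegenerate interval is mapped to a point. The segments in (a) lie in a compact time interval, and their durations are bounded below by uniform continuity. So each of them contains one of finitely many segments, all with nonempty interior. It follows that $\PP(H_\sigma)\to0$ as $\sigma\downarrow0$.

By (F4), $H_\sigma$ is determined by the restriction of $\widehat h$ to $4S_u$. After translation and dilation, this event is the same for every site. Apply the Markov decomposition to $\widehat h$ in the zones $16S_u$, $u\in\cC$, and denote the oscillations by $O_u$. Modulo $2\pi\chi$, the harmonic part is bounded by $O_u+2\pi\chi$ on $8S_u$. It therefore agrees on $4S_u$ with a function of compact support in the zone and of Dirichlet energy at most $C(O_u+1)^2$.

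Let $\PP_0$ be the law of the zero-boundary field in the zone. By the Cameron--Martin theorem, the conditional law of the field on $4S_u$ is equivalent to its law under $\PP_0$. Thus $\PP_0(H_\sigma)\to0$, and Cauchy--Schwarz gives
\[
 \PP(H_\sigma\mid\mathcal F)\le e^{C(O_u+1)^2}\PP_0(H_\sigma)^{1/2}.
\]
Choose $\sigma$ so that the right side is at most $1/M$ whenever $O_u\le\log M$. The conditional mean of $M^{\ind_{H_\sigma}}$ is then at most $2$ if $O_u\le\log M$, and at most $M\le e^{O_u}$ otherwise. Conditional independence gives $\EE M^{b_1}\le2^k\,\EE\exp(\sum_uO_u)$, and Lemma~\ref{lem:osc} applies.
\end{proof}

For a gate $v=(z,n)$, let $A_v'=\{w:\rho_n/4\le|w-z|\le\rho_n/2\}$. Let $G_v$ be the $D$-distance between the two boundary circles of $A_v'$. It is the infimum of lengths of paths in $A_v'$, so it is determined by the field in the core of $A_v$. Let $C_1\ge1$ be an absolute upper bound for the number of sites of level $n+4$ whose discs meet $A_v'$. For $r>0$, define
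\[
 \cE_r(\cC)=\{\Delta_u>r\text{ for all }u\in\cC,\ \ G_v\le C_1r\text{ for all gates }v\}.
\]

\begin{proposition}\label{prop:multi}
There is a constant $C_2$ with the following property. For every $M\ge1$, one can choose $\sigma$ and $\eps$ so that, for all $r>0$ and all configurations,
\[
 \EE\bigl[\ind_{\cE_r(\cC)}M^{b}\bigr]\le C_2^k\,r^{-p}\,8^{-(2+2\zeta)N}.
\]
\end{proposition}

\begin{proof}
Take $\sigma$ from Lemma~\ref{lem:fill}. We have $b\le b_1+b_2$, and $\eta$ is independent of $h$. So it suffices to prove the estimate with $b_2$ in place of $b$.

Let $R_u<\infty$ be the ratio of $\Delta_u^d$ to the infimum of the areas in (b). For leaves $u$ and gates $v$, put
\[
 Y_u=(e^{-\xi X_u}\Delta_u)^p\bigl(1+M\min(1,\eps R_u)\bigr),
 \qquad
 Y_v=1+(e^{-\xi X_v}G_v)^{-p}.
\]
On $\cE_r(\cC)$,
\[
 1\le\prod_{u\in\cC}(\Delta_u/r)^{Q/\xi}\prod_{v\text{ gate}}(C_1r/G_v)^{\theta_v/\xi}.
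\]
If (b) fails at $u$, then $\eps R_u>1$. Hence \eqref{eq:flow}, \eqref{eq:homog}, and $0\le\theta_v/\xi\le p$ give
\begin{equation}\label{eq:cheb}
 \ind_{\cE_r(\cC)}M^{b_2}\le C^kr^{-p}e^\Lambda\prod_{u\in\cC}Y_u\prod_{v\text{ gate}}Y_v.
\end{equation}

Apply the Markov decomposition in the zones $16S_u$ of the leaves and $A_v$ of the gates. There are at most $3k$ zones. The variable $\Lambda$ involves only averages over their outer circles, so it is $\mathcal F$-measurable.

By (F1), each $Y$ is a functional of the field in the core of its zone, with the outer circle average subtracted and the zone rescaled to the model domain. Adding a continuous function $f$ to this normalized field changes $Y$ by a factor of at most $e^{C\sup|f|}$, where the supremum is over the core. This constant $C$ is independent of $M,\sigma,\eps$. Let $Y^\circ$ be the same functional evaluated at the zero-boundary part. Then
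\begin{equation}\label{eq:compare}
 e^{-CO}Y^\circ\le Y\le e^{CO}Y^\circ,
\end{equation}
where $O$ is the oscillation of the zone.

By (F2), the variables $(e^{-\xi X_u}\Delta_u)^p$ and $Y_v$ are integrable. Both satisfy comparisons of the form \eqref{eq:compare}, and $O$ is independent of the zero-boundary part. So their zero-boundary versions are integrable too. By dominated convergence, we can now choose $\eps=\eps(M,\sigma)$ so that $\EE Y^\circ\le C$ in every zone, with $C$ independent of $M$.

Conditioning \eqref{eq:cheb} on $\mathcal F$ gives
\[
 \EE\bigl[\ind_{\cE_r(\cC)}M^{b_2}\bigr]\le C^kr^{-p}\,\EE\Bigl[e^\Lambda\exp\Bigl(C\sum O\Bigr)\Bigr].
\]
We finish with H\"older's inequality, using Lemma~\ref{lem:gauss} for the first factor and Lemma~\ref{lem:osc} for the second.
\end{proof}

\subsection{Occupation estimates for curve segments}\label{sec:segments}

\begin{proposition}\label{prop:segment}
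There is a constant $K\ge1$ with the following property. For all $r>0$ and $L\ge1$, outside an event of probability at most $r^{-p}e^{-L}$, every segment $\Gamma\subset B(0,1/4)$ of $\eta$ satisfies
\begin{equation}\label{eq:segment}
 \diam\Gamma\le K\bigl(rL+r^{1-d}\mu(\Gamma)\bigr).
\end{equation}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:multi} and Lemma~\ref{lem:tree}(iii), there is $C_3\ge2$, independent of $M$, such that
\[
 \EE\sum_{\cC}(2C_3)^{-k}8^{\zeta N}M^b\,\ind_{\cE_r(\cC)}\le r^{-p}.
\]
Take $M=(2C_3)^2$. This fixes $\sigma$ and $\eps$ in terms of $\gamma$. By Markov's inequality, the sum is at most $e^L$ outside an event of probability at most $r^{-p}e^{-L}$. We work outside that event. Taking logarithms shows that every configuration for which $\cE_r(\cC)$ occurs satisfies
\begin{equation}\label{eq:peierls}
 N\lesssim k+L,\qquad b\le k/2+L.
\end{equation}

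Fix $\Gamma$. Call a site $u$ \emph{heavy} if $\diam(\Gamma\cap S_u)>r$, and \emph{light} otherwise. By continuity of $D$, there are only finitely many heavy sites. We will use the following consequence of connectedness: a subsegment of $\Gamma$ covered by $j$ light discs has diameter at most $jr$. In particular, if no site is heavy, then $\diam\Gamma\lesssim r$ and we are done.

Otherwise, list the heavy sites in order of decreasing level. Select a site $(x,\ell)$ if $B(x,10\cdot8^{-\ell})$ is disjoint from the corresponding discs of all previously selected sites. The selected sites form a configuration $\cC$, and
\begin{equation}\label{eq:near}
 (x,\ell)\text{ heavy}\ \Longrightarrow\ |x-x'|<20\cdot8^{-\ell}\ \text{ for some }(x',\ell')\in\cC\text{ with }\ell'\ge\ell.
\end{equation}

We first check that $\cE_r(\cC)$ occurs. Each selected site $u$ has $\Delta_u>r$, because it is heavy. Let $v=(z,n)$ be a gate. Its parent is branching, so some centers descend from $v$ and some do not. By \eqref{eq:descend}, \eqref{eq:gap}, and Lemma~\ref{lem:tree}(i), both components of $\C\setminus A_v$ contain a selected disc. All selected discs meet $\Gamma$. Hence a subsegment of $\Gamma$ crosses $A_v'$ and stays in it. By \eqref{eq:gap}, the Euclidean distance from $A_v'$ to $P$ is at least $8^{-n}/32$. Thus \eqref{eq:near} shows that all sites of level $n+4$ whose discs meet $A_v'$ are light. This gives $G_v\le C_1r$, so \eqref{eq:peierls} holds for $\cC$.

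Next we bound the diameter. For $y\in\Gamma$, choose a light disc containing $y$ whose level $\ell$ is minimal. There are boundedly many discs of level $1$. If $\ell\ge2$, then $y$ lies in a heavy disc of level $\ell-1$. By \eqref{eq:near} and \eqref{eq:descend}, $y$ is within $23\cdot8^{1-\ell}$ of the center of a vertex of $\cT$ at level $\ell-1$. Each vertex accounts for boundedly many of the chosen discs. Therefore
\begin{equation}\label{eq:diam}
 \diam\Gamma\lesssim rN\lesssim r(k+L).
\end{equation}

Finally, suppose that $k\ge2$. For each $u\in\cC$, the segment $\Gamma$ meets $S_u$ and leaves $\overline{2S_u}$. If $u$ is good, then (a) and (b) give $\mu(\Gamma\cap2S_u)\ge\eps r^d$. These discs are disjoint, so
\[
 \mu(\Gamma)\ge\eps r^d(k-b)\ge\eps r^d(k/2-L).
\]
Thus $k\lesssim L+r^{-d}\mu(\Gamma)$, which is also true when $k=1$. Substituting this in \eqref{eq:diam} proves \eqref{eq:segment}.
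\end{proof}

\subsection{Thin balls}

Balls of small area arise when the surface contains a long cylinder of nearly constant width. Fix $z\in\C$, $\rho>0$, and $\beta\in\{0,\gamma\}$, and let $D,\mu$ belong to the field $h-\beta\log|\cdot-z|$. Put
\[
 X(s)=h_{\rho e^{-s}}(z)+(Q-\beta)(\log\rho-s),\qquad s\ge0.
\]
The process $X-X(0)$ is a Brownian motion with negative drift $-(Q-\beta)$. Hence, for $L\in\N$, the event
\[
 U_L=\{|X(s)-X(0)|\le1\text{ for all }s\in[0,L]\}
\]
has probability at least $e^{-C_0L}$, for a constant $C_0\ge1$.

\begin{lemma}\label{lem:tube}
For every $\iota\in(0,1)$, there is a constant $J=J_\iota$ with the following property. For all $z,\rho,L$, there is an event $V_L$ of probability at least $1-\iota$, determined by the lateral part of $h$ in $B(z,\rho)$ and by $X(L+\cdot)-X(L)$, such that on $U_L\cap V_L$,
\begin{equation}\label{eq:tube}
 \cB(z,r)\subset B(z,\rho),\qquad\mu(\cB(z,r))\le J^{d+1}L^{1-d}r^d,
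 \qquad\text{where }r=Le^{\xi X(0)}/J.
\end{equation}
\end{lemma}

\begin{proof}
Consider the lateral part of $h$ minus $Q\log|\cdot-z|$. For this field, let $m_j$ be the area of $\{\rho e^{-j-1}\le|w-z|<\rho e^{-j}\}$. Let $g_j$ be the distance across the concentric annulus with radii $\rho e^{-j-2/3}$ and $\rho e^{-j-1/3}$. By (F1), the sequence $(m_j,g_j)_{j\ge0}$ is stationary, its law does not depend on $z$ or $\rho$, and $g_j>0$. Also $\EE m_j<\infty$, because $\mu_h$ has finite mean and the radial and lateral parts are independent.

The original field is obtained by adding $X(\log(\rho/|\cdot-z|))$. On $U_L$, we therefore have
\begin{align*}
 D(z,\partial B(z,\rho))&\ge e^{\xi(X(0)-1)}\sum_{j<L}g_j,\\
 \mu(B(z,\rho))&\le e^{\gamma(X(0)+1)}\Bigl(\sum_{j<L}m_j+\sum_{j\ge L}m_j\sup_{s\in[j,j+1]}e^{\gamma(X(s)-X(L))}\Bigr).
\end{align*}
The last sum has a law that does not depend on $L$. It is finite almost surely, since the drift is negative and $\EE m_j<\infty$. Markov's inequality shows that $L^{-1}\sum_{j<L}m_j$ is tight. It also shows that, with probability at least $1-2\PP\{g_0<a\}$, at least half of $g_0,\dots,g_{L-1}$ are at least $a$.

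For large $J$, we thus obtain an event $V_L$ of the required form such that, on $U_L\cap V_L$,
\[
 D(z,\partial B(z,\rho))\ge Le^{\xi X(0)}/J,\qquad\mu(B(z,\rho))\le JLe^{\gamma X(0)}.
\]
Since $\gamma=d\xi$, this implies \eqref{eq:tube}.
\end{proof}

\begin{proposition}\label{prop:thin}
The following hold on the $\gamma$-quantum cone.
\begin{enumerate}
\item[(i)] $\PP\{\mu(\cB(0,1))\le\eps\}\ge\exp(-C\eps^{-1/(d-1)})$ for $0<\eps\le1$.
\item[(ii)] Almost surely, $\liminf_{r\downarrow0}\mu(\cB(0,r))/\phi(r)<\infty$.
\item[(iii)] Almost surely, for every nonempty open $V\subset\D$,
\[
 \liminf_{r\downarrow0}\ \inf_{z\in V}\frac{\mu(\cB(z,r))}{r^d(\log(1/r))^{1-d}}<\infty.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Use (F3) and Lemma~\ref{lem:tube} with $z=0$, $\rho=1$, $\beta=\gamma$, and $\iota=1/2$. Here $X(0)=0$, so the radius in \eqref{eq:tube} is deterministic. The events $U_L$ and $V_L$ are independent. By \eqref{eq:sssi},
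\[
 \PP\{\mu(\cB(0,1))\le J^{d+1}L^{1-d}\}\ge e^{-C_0L}/2.
\]
Take the least $L\in\N$ with $J^{d+1}L^{1-d}\le\eps$.

(ii) For large $i$, take $z=0$, $\beta=\gamma$, $\rho=e^{-i^2}$, and $L_i=\lfloor C_0^{-1}\log i\rfloor$. Denote the corresponding events and radii by $U^i$, $V^i$, and $r_i$. The events $U^i$ concern disjoint increments of one Brownian motion, and $\PP(U^i)\ge1/i$. Hence infinitely many of them occur.

Given a large $i_0$, let $i_*$ be the first $i\ge i_0$ for which $U^i$ occurs. The event $\{i_*=i\}$ is independent of $V^i$, so $V^{i_*}$ has probability at least $1-\iota$. Letting $i_0\to\infty$, we see that \eqref{eq:tube} holds for infinitely many $i$ with probability at least $1-\iota$. The strong law for Brownian motion gives $\log(1/r_i)\sim\xi(Q-\gamma)i^2$. Thus $r_i\to0$, and $\log\log(1/r_i)$ is comparable to $L_i$. Since $\iota$ is arbitrary, (ii) follows.

(iii) It suffices to treat a fixed disc $V$ with closure in $\D\setminus\{0\}$. By (F1) and (F3), we may use the field $h$, since adding a continuous function changes only the constant.

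For small $\rho$, choose $\lceil1/\rho\rceil$ disjoint discs $B(z_i,\rho)\subset V$. Take $\beta=0$ and $L=\lfloor(2C_0)^{-1}\log(1/\rho)\rfloor$. The radial increments in these discs are independent of each other and of the lateral parts in all the discs. Each $U^i$ has probability at least $\rho^{1/2}$, so at least one occurs with probability $1-o(1)$ as $\rho\downarrow0$. Selecting the first such index, as in (ii), we obtain \eqref{eq:tube} at some $z_i$ with probability at least $1-\iota-o(1)$.

A Gaussian union bound gives $\max_i|h_\rho(z_i)|\le2\log(1/\rho)$ with probability $1-o(1)$. Since $Q>2$, the radius $r$ in \eqref{eq:tube} then has $\log(1/r)$ comparable to $L$. Along any sequence $\rho\downarrow0$, these events occur infinitely often with probability at least $1-\iota$. This proves (iii).
\end{proof}

\section{Natural-time modulus of continuity}\label{sec:modulus}

\subsection{Passing to the quantum cone}

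\begin{proposition}\label{prop:cone}
On the $\gamma$-quantum cone, for all $t\in\R$ and $\tau,x>0$,
\begin{equation}\label{eq:cone}
 \PP\{\diam\eta([t,t+\tau])\ge x\}\le C\exp\bigl(-c(x^d/\tau)^{1/(d-1)}\bigr).
\end{equation}
\end{proposition}

\begin{proof}
Couple the cone with $h$ so that its field agrees on $\D$ with $h^*=h+\gamma\log_+(1/|\cdot|)$. We first show that there is $\nu\in(0,1]$ such that
\begin{equation}\label{eq:origin}
 \EE\Bigl[\bigl(\diam_{h^*}\overline{B(0,\rho)}\bigr)^\nu\Bigr]\lesssim\rho^{c},\qquad0<\rho\le1.
\end{equation}
By (F1) and (F2), the $D_{h^*}$-diameter of $\{e^{-j-1}\le|w|\le e^{-j}\}$ is at most
\[
 \exp\bigl(\xi h_{e^{-j}}(0)-\xi(Q-\gamma)j\bigr)\,\Xi_j,
\]
where the $\Xi_j$ are identically distributed and square integrable. By Cauchy--Schwarz, its $\nu$th moment is at most $C\exp((\nu^2\xi^2-\nu\xi(Q-\gamma))j)$. Choose $\nu$ with $\nu\xi<Q-\gamma$, and sum over $j\ge\lfloor\log(1/\rho)\rfloor$. This proves \eqref{eq:origin}.

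For $L\ge1$, set
\[
 \rho=e^{-L/(4\gamma^2)},\qquad r=e^{-aL},\qquad\lambda=4KLr.
\]
Here $K$ comes from Proposition~\ref{prop:segment}, and $a\in(0,1/(4p))$ is a small constant. Let $\Omega$ be the event that
\[
 D_{h^*}(0,\partial B(0,1/4))>\lambda,\qquad\diam_{h^*}\overline{B(0,\rho)}\le r.
\]
Since $D_{h^*}\ge D_h$, (F2) and \eqref{eq:origin} give $\PP(\Omega^c)\lesssim\lambda+r^{-\nu}\rho^c$. For $a$ small enough, this is at most $Ce^{-cL}$.

Let $f=\gamma\log_+(1/\max(|\cdot|,\rho))$. Then $h+f\le h^*$, with equality outside $B(0,\rho)$. Hence $\mu_{h+f}\le\mu_{h^*}$. Cutting a path at its first and last visits to $\overline{B(0,\rho)}$ shows that $D_{h^*}\le D_{h+f}+r$ on $\Omega$.

Suppose that $\Omega$ occurs and that $\eta$ reaches distance $\lambda$ from $0$ in the cone by time $Lr^d$. Let $\Gamma$ be the segment from time $0$ until it first does so. Then $\Gamma\subset B(0,1/4)$, and its endpoints are also at $D_{h^*}$-distance $\lambda$. Therefore
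\[
 \diam_{h+f}\Gamma\ge\lambda-r\ge3KLr,\qquad\mu_{h+f}(\Gamma)\le Lr^d.
\]
So \eqref{eq:segment} fails for the field $h+f$.

The law of $h+f$ has density $\rho^{\gamma^2/2}e^{\gamma h_\rho(0)}$ with respect to that of $h$, and this density has $L^2$ norm $\rho^{-\gamma^2/2}$. By Cauchy--Schwarz and Proposition~\ref{prop:segment}, the failure has probability at most
\[
 \rho^{-\gamma^2/2}(r^{-p}e^{-L})^{1/2}\le e^{-L/4}.
\]
Rescaling time by $Lr^d$ with \eqref{eq:sssi}, we conclude that
\[
 \PP\Bigl\{\sup_{0\le s\le1}D(0,\eta(s))\ge4KL^{1-1/d}\Bigr\}\lesssim e^{-cL},\qquad L\ge1.
\]
The diameter of $\eta([0,1])$ is at most twice this supremum. Another application of \eqref{eq:sssi} gives \eqref{eq:cone}.
\end{proof}

\subsection{Proofs of the tail and modulus theorems}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
The three inequalities follow, in order, from Proposition~\ref{prop:thin}(i), from \eqref{eq:exit}, and from \eqref{eq:cone}.
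\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:modulus}]
Fix $T\in\N$. By \eqref{eq:cone},
\[
 \EE N_T\bigl(2^{-n},A\,\omega(2^{-n})\bigr)\lesssim T2^n\exp\bigl(-cA^{d/(d-1)}n\bigr).
\]
This is summable for a large constant $A$ that does not depend on $T$. The Borel--Cantelli lemma gives the upper bound in \eqref{eq:modulus}, simultaneously for all $I$.

Let $\delta=c\,r^d(\log(1/r))^{1-d}$, with $c$ small. The bound just proved implies that $\eta([t,t+\delta])\subset\cB(\eta(t),r)$ for all $t\in I$ once $r$ is small enough. This gives the lower bound in \eqref{eq:volume}.

For the other two inequalities, it suffices to consider intervals with rational endpoints. By \eqref{eq:sssi}, we may assume that $I$ starts at $0$. Then $\eta(I)\cap\D$ has nonempty interior by (F4). Proposition~\ref{prop:thin}(iii) shows that the liminf in \eqref{eq:volume} is finite.

Apply this conclusion to a compact interval in the interior of $I$, and use \eqref{eq:exit}. We obtain a finite random $H$ and arbitrarily small $r$ for which there are $t,u\in I$ with
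\[
 D(\eta(t),\eta(u))=r,\qquad|u-t|\le\delta_r:=Hr^d(\log(1/r))^{1-d}.
\]
The ratio $\omega(\delta_r)/r$ stays bounded as $r\downarrow0$. Hence the limsup in \eqref{eq:modulus} is positive.
\end{proof}

\section{Exact packing measure}\label{sec:final}

\begin{proof}[Proof of Theorem~\ref{thm:packing}]
We begin on the cone, where we verify the hypotheses of Proposition~\ref{prop:criterion}. Put $\tau_n=c_0\phi(2^{-n})$, so that $2^{-nd}/\tau_n=c_0^{-1}(\log\log2^n)^{d-1}$. By \eqref{eq:cone},
\[
 \EE\sum_{m\ge0}N_T(2^{-m}\tau_n,2^{-n-1})
 \lesssim\frac T{\tau_n}\sum_{m\ge0}2^m\exp\Bigl(-c\,(2^m/c_0)^{1/(d-1)}\log\log2^n\Bigr).
\]
For a sufficiently small constant $c_0$, the right side is at most $CT\tau_n^{-1}n^{-2}$ for all $n\ge4$. Thus \eqref{eq:meshsum} holds almost surely.

By Proposition~\ref{prop:thin}(ii) and \eqref{eq:sssi}, the liminf in \eqref{eq:density} is almost surely finite at $\eta(t)$, for each fixed $t$. Fubini's theorem and (F3) give \eqref{eq:density}. Consequently, $\cP=\cP_0$ on compact sets, and $\cP=g\mu$ with $0<g\le1/c_0$ almost everywhere. By the Lebesgue--Besicovitch differentiation theorem in the Euclidean plane, we may take
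\[
 g(z)=\limsup_{s\downarrow0}\frac{\cP_0(\overline{B(z,s)})}{\mu(\overline{B(z,s)})}.
\]
This is jointly measurable in $z$ and the field. Indeed, the numerator can be computed from finite packings with rational radii and with centers in a countable dense subset of the disc. Both numerator and denominator are right-continuous in $s$, so $s$ may be restricted to rational values.

We next record the effect of adding a continuous function $f$ to the field. Suppose that $f_-\le f\le f_+$ near a compact set $E$, for constants $f_\pm$. Comparing small balls by (F1), and using $\phi(ar)/\phi(r)\to a^d$ and $d\xi=\gamma$, we find
\begin{equation}\label{eq:weyl}
 e^{\gamma f_-}\cP_0^{h}(E)\le\cP_0^{h+f}(E)\le e^{\gamma f_+}\cP_0^{h}(E).
\end{equation}
The same comparison holds for the cone field in place of $h$, and for $\mu$ in place of $\cP_0$.

It follows that $g(0)$ is unchanged when a continuous function is added to the field. Moreover, $g(0)$ depends only on the field near $0$, so it can be computed from $h-\gamma\log|\cdot|$. Expand $h$ in a Dirichlet-orthonormal basis of smooth functions with mean zero on $\partial\D$. The coefficients are independent, and removing finitely many terms does not change $g(0)$. By Kolmogorov's zero--one law, $g(0)$ equals a deterministic constant $c_\gamma$ almost surely.

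Complex affine maps send Euclidean discs to Euclidean discs. Hence \eqref{eq:sssi} gives $g(\eta(t))=c_\gamma$ almost surely for each $t$. By Fubini's theorem, $g=c_\gamma$ holds $\mu$-almost everywhere. In particular, $0<c_\gamma<\infty$, and the theorem holds on the cone.

Finally, apply \eqref{eq:weyl} to the pieces of fine countable covers. This shows that adding a continuous function $f$ on an open set multiplies $\cP$ there by $e^{\gamma f}$, just as it does $\mu$. Both measures are local. By (F3), the identity $\cP=c_\gamma\mu$ therefore holds for $h$ on $\D\setminus\{0\}$. The law of $h$ is translation invariant modulo constants, and countably many translates of $\D\setminus\{0\}$ cover $\C$. So the identity holds for $h$ on the whole plane, and then for $h$ plus any continuous function.
\end{proof}

\end{document}
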